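\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
The para CR Yamabe problem asks for a contact form whose canonical connection has constant scalar curvature. A negative answer is given in every dimension. The counterexamples include para-contact conformally flat manifolds, and they contain open sets of structures. In dimension three any structure can be turned into a counterexample by a deformation supported in an arbitrarily small ball. It is also shown that positive scalar curvature does not guarantee a solution: near certain locally homogeneous structures of constant positive scalar curvature the problem is generically unsolvable. Open sets of counterexamples are found as well for CR manifolds of each indefinite Levi signature, and for indefinite metrics on every manifold of dimension at least three which admits one.
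\end{abstract}

\title[The Yamabe problem in indefinite signature]{Para-contact scalar curvature and the failure of the Yamabe problem in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \emph{para CR structure} on a manifold $M$ of dimension $2n+1$ consists of a contact distribution $\HH=Ker\,\eta$ and an endomorphism $I$ of $\HH$ with $I^2=id$, whose eigenbundles $\HH^\pm$ are involutive and of rank $n$. The formula $d\eta(X,Y)=2g(IX,Y)$ defines a metric $g$ of signature $(n,n)$ on $\HH$. Each contact form $\eta$ for $\HH$ determines a canonical connection \cite{Zam}, and thus a scalar curvature $\Scal$. The flat model is the hyperbolic Heisenberg group. Ivanov, Vassilev and Zamkovoy \cite{IVZ} characterized the structures which are locally para-contact (pc) conformal to this model. In \cite[Section 8]{IVZ} they posed the \emph{para CR Yamabe problem}: can $\eta$ always be chosen so that $\Scal$ is constant? They considered there the same question for CR manifolds whose Levi form has neutral signature.

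We answer both questions in the negative. Call a structure \emph{mixed} if the scalar curvature of every compatible contact form takes both positive and negative values. Call it \emph{stably mixed} if all structures in a $C^\infty$ neighborhood of it are mixed. The Yamabe problem has no solution for a mixed structure. Our main results are the following three theorems.

\begin{thrm}\label{main1}
Let $n\ge1$.
\begin{enumerate}
\item[i)] The manifold $S^1\times S^{2n}$ carries a mixed para CR structure which is locally pc conformal to the hyperbolic Heisenberg group.
\item[ii)] There is a closed $(2n+1)$-dimensional nilmanifold on which a flat para CR structure is a $C^\infty$ limit of stably mixed para CR structures.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{main2}
Let $(M,\eta,I)$ be any three dimensional para CR manifold and $U\subset M$ a non-empty open set. Then $I$ can be joined to a stably mixed structure by a path of para CR structures on $Ker\,\eta$ which agree with $I$ outside a compact subset of $U$.
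\end{thrm}

One might hope that the sign of the scalar curvature is the only obstruction. This is false as well.

\begin{thrm}\label{main3}
Let $M$ be the unit tangent bundle of a closed oriented hyperbolic surface, and let $\HH$ be the horizontal distribution of the Levi-Civita connection. There is a $C^\infty$ open set $\mathcal U$ of para CR structures on $\HH$ with the following properties.
\begin{enumerate}
\item[i)] $\mathcal U$ contains locally homogeneous structures of constant positive, zero and negative scalar curvature.
\item[ii)] The structures in $\mathcal U$ for which the Yamabe problem has a solution form a set of the first Baire category.
\end{enumerate}
\end{thrm}

Positivity of $\Scal$ is an open condition and $\mathcal U$ is a Baire space. Also, by the Lutz--Martinet theorem \cite[Chapter 4]{Ge}, every closed orientable three-manifold has a contact distribution which is trivial as a bundle. Hence Theorems~\ref{main2} and~\ref{main3} give

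\begin{cor}
Every closed orientable three-manifold carries a non-empty open set of para CR structures without a contact form of constant scalar curvature. There are closed para CR manifolds which have a contact form of positive scalar curvature but none of constant scalar curvature.
\end{cor}

The last section treats the two related indefinite geometries. The word mixed now refers to the Webster scalar curvature, respectively to the scalar curvature of the metrics in a conformal class.

\begin{thrm}\label{main4}
Let $p,q\ge1$.
\begin{enumerate}
\item[i)] There is a closed manifold on which a flat CR structure of Levi signature $(p,q)$ is a $C^\infty$ limit of stably mixed CR structures.
\item[ii)] Let $(M,g)$ be any pseudo-Riemannian manifold of signature $(p,q)$, $p+q\geq3$, and let $U\subset M$ be a non-empty open set. Then $g$ can be joined to a stably mixed metric by a path of metrics which agree with $g$ outside a compact subset of $U$.
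\end{enumerate}
\end{thrm}

These statements should be compared with the definite case. On closed manifolds the Yamabe problem is solvable for Riemannian metrics, see \cite{LP}, and for strictly pseudoconvex CR structures we refer to the existence theorems of Jerison and Lee \cite{JL}, Gamara \cite{Ga}, and Gamara and Yacoub \cite{GY}. There the first eigenfunction of the Yamabe operator excludes mixed structures. In indefinite signature, Ginoux \cite{Gi} studied globally hyperbolic spacetimes and proved global existence on standard static ones. Nardmann \cite{Na} prescribed the scalar curvature on compact pseudo-Riemannian manifolds, allowing the conformal class to vary. On Lorentzian tori the failure of the problem is classical, since constant curvature forces flatness. We know of no earlier counterexample for closed para CR manifolds, closed indefinite CR manifolds, or closed pseudo-Riemannian manifolds of dimension at least three.

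Theorems~\ref{main1}, \ref{main2} and \ref{main4} are proved by testing the Yamabe equation against a non-negative function or measure, as in the sign obstruction of Kazdan and Warner \cite{KW}. The new point is that in indefinite signature tests of opposite signs can coexist on different parts of $M$. Theorem~\ref{main3} rests on a commutator estimate modeled on the energy inequality of Guillemin and Kazhdan \cite{GK}. The use of Baire's theorem to obtain equations without solutions goes back to Lewy \cite{Le}. Related effects of incomplete null geodesics on linear wave operators were found by Colin de Verdi\`ere and Le Bihan \cite{CL}.

\begin{conv}
\begin{enumerate}[a)]
\item Manifolds are connected, contact forms are globally defined, and all data are smooth unless stated otherwise.
\item The Reeb field $\xi$ is normalized by $\eta(\xi)=1$. It is opposite to the one in \cite{IVZ}; the canonical connection is the same.
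\item Divergences and integrals on $M$ refer to the volume form $\eta\wedge(d\eta)^n$.
\end{enumerate}
\end{conv}

\section{Para CR manifolds and the Yamabe operator}

\subsection{The canonical connection}
By \cite{Zam}, see also \cite[Theorem 2.1]{IVZ}, there is exactly one linear connection $\nabla$ preserving $\eta$, $\xi$, $I$ and $g$ whose torsion $T$ has the following properties: $T(X,Y)=d\eta(X,Y)\xi$ for $X,Y\in\HH$, and $T(\xi,\cdot)$ is a $g$-symmetric endomorphism of $\HH$ anticommuting with $I$. Let $R$ be its curvature. Then $\Scal$ is the $g$-trace on $\HH$ of $r(X,Y)=\tr(Z\mapsto R(Z,X)Y)$. The sub-Laplacian $\triangle\varphi$ is the divergence of the horizontal gradient of $\varphi$. The \emph{Yamabe operator}
\[
P=-b_n\triangle+\Scal,\qquad b_n=\frac{4(n+1)}{n},
\]
is formally self-adjoint. The transformation law of the scalar curvature, \cite{Zam} and \cite[Section 5.1]{IVZ}, takes the form
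\begin{equation}\label{law}
P\varphi=\overline{\Scal}\;\varphi^{\frac{n+2}{n}}\qquad\text{for}\quad\bar\eta=\varphi^{2/n}\eta,\quad\varphi>0.
\end{equation}
Replacing $\eta$ by $-\eta$, or $I$ by $-I$, preserves $\nabla$ and changes the signs of $g$, $\Scal$ and $P$. In particular it is enough to consider positive conformal factors.

\subsection{Two formulas for the scalar curvature}

\begin{lemma}\label{l:3d}
Let $n=1$ and let $X\in\HH^+$, $Y\in\HH^-$ be vector fields with $d\eta(X,Y)=2$. Then
\begin{align}
\triangle\varphi&=\dv\big((Y\varphi)X+(X\varphi)Y\big),\label{lap3}\\
\Scal&=-2\dv\big((\dv Y)X+(\dv X)Y\big)+2\,d\eta([\xi,X],Y).\label{scal3}
\end{align}
\end{lemma}
\begin{proof}
The fields $X,Y$ are null and $g(X,Y)=1$, which gives \eqref{lap3}. Write $[X,Y]=\alpha X+\beta Y-2\xi$ and $\gamma=\frac12d\eta([\xi,X],Y)$. Then $\dv X=-\beta$ and $\dv Y=\alpha$. We have $\nabla X=\omega\otimes X$ and $\nabla Y=-\omega\otimes Y$ for a 1-form $\omega$. The torsion conditions give $\omega(X)=-\beta$, $\omega(Y)=-\alpha$ and $\omega(\xi)=\gamma$. Therefore
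\[
\Scal=2\,d\omega(X,Y)=2(-X\alpha+Y\beta+2\alpha\beta+2\gamma),
\]
which is \eqref{scal3}.
\end{proof}

Next, let $(N,h,I)$ be a para-K\"ahler manifold whose fundamental form $\omega=h(I\cdot,\cdot)$ has integral periods. There is an $\R/2\mathbb Z$-bundle $\pi:M\to N$ with a connection form $\eta$ such that $d\eta=2\pi^*\omega$. The horizontal lift of $I$ is a para CR structure.

\begin{lemma}\label{l:bundle}
For $\phi\in C^\infty(N)$ we have $P(\pi^*\phi)=\pi^*(-b_n\triangle_h\phi+\Scal_h\,\phi)$. If $h$ is flat, so is $\nabla$.
\end{lemma}
\begin{proof}
Lift the Levi-Civita connection of $h$ horizontally, declare $\xi$ parallel, and declare horizontal lifts parallel along $\xi$. This connection has the defining properties of $\nabla$, with $T(\xi,\cdot)=0$. Its curvature is the lift of that of $h$.
\end{proof}

\section{Barriers}\label{s:bar}

\begin{dfn}
Let $\Omega\subset M$ be a compact domain with smooth boundary. A function $\phi\in C^\infty(\Omega)$ is a \emph{positive barrier} if $\phi\ge0$, both $\phi$ and $d\phi$ vanish on $\partial\Omega$, and $P\phi>0$ at all points of $\Omega$, the boundary included. A \emph{negative barrier} is defined in the same way with $P\phi<0$.
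\end{dfn}

\begin{prop}\label{p:bar}
A structure which has a positive and a negative barrier is stably mixed.
\end{prop}
\begin{proof}
Let $\phi$ be a barrier and $\varphi>0$. Green's formula has no boundary terms, so \eqref{law} gives
\[
\int_\Omega\overline{\Scal}\,\varphi^{\frac{n+2}{n}}\phi=\int_\Omega\phi\,P\varphi=\int_\Omega\varphi\,P\phi .
\]
Hence $\overline{\Scal}$ has the sign of the barrier somewhere in $\Omega$. The coefficients of $P$ depend continuously on $(\eta,I)$ and $\Omega$ is compact. Thus $\phi$ is a barrier for all nearby structures.
\end{proof}

Our barriers will be functions of one variable.

\begin{lemma}\label{l:ode}
Let $b>0$, let $k>0$ and $q$ be smooth on a compact interval $J$, and put $\mathcal S\phi=-b(k\phi')'+q\phi$. Suppose $\int_J(bk\psi'^2+q\psi^2)<0$ for some smooth $\psi$ supported in the interior of $J$. Then there is a smooth $\phi\ge0$ on $J$ with $\phi=\phi'=0$ on $\partial J$ and $\mathcal S\phi<0$ on $J$.
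\end{lemma}
\begin{proof}
The first Dirichlet eigenfunction $u\ge0$ satisfies $\mathcal Su=-\mu u$ with $\mu>0$. It is positive in the interior and $u'\neq0$ on $\partial J$. For $\delta>0$ the function $\phi=u^2/(u+\delta)$ has the required boundary values, and
\[
-\mathcal S\phi=\frac{u^2}{(u+\delta)^2}\big(\mu(u+2\delta)+q\delta\big)+\frac{2bk\delta^2u'^2}{(u+\delta)^3}.
\]
Let $K=\max|q|/\mu$. Where $u>K\delta$ the first term is positive. Where $u\le K\delta$ the first term is at least $-\delta\max|q|$, while for small $\delta$ the second is at least a fixed positive multiple of $1/\delta$. So any small $\delta$ works.
\end{proof}

\begin{cor}\label{c:model}
For each $b>0$ there are smooth functions $k>0$ and $\phi\ge0$ on $[0,1]$ such that $\phi=\phi'=0$ at the endpoints and
\begin{equation}\label{model}
b(k\phi')'+k''\phi>0\qquad\text{on }[0,1].
\end{equation}
\end{cor}
\begin{proof}
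Take $\psi\in C_c^\infty(0,1)$ with $\psi>0$, $\psi'=0$ and $\psi''>0$ at $1/2$. We have
\[
\int(bk\psi'^2-k''\psi^2)=\int k\,\big(b\psi'^2-(\psi^2)''\big),
\]
and the last bracket is negative at $1/2$. The integral is therefore negative if $k>0$ is sufficiently concentrated there. Apply Lemma~\ref{l:ode} with $q=-k''$.
\end{proof}

\section{Basic examples. Proof of Theorem~\ref{main1}}

\subsection{The Hopf manifold}
On $\R^n\times\R^n\times\R$ with coordinates $(x,y,t)$ let
\[
\eta=dt-2\sum_j y_j\,dx_j,\qquad X_j=\partial_{x_j}+2y_j\partial_t\in\HH^+,\qquad Y_j=\partial_{y_j}\in\HH^-.
\]
The frame $X_j,Y_j,\partial_t$ is parallel for the canonical connection, and this is the hyperbolic Heisenberg group, cf.\ \cite[Section 4.1]{IVZ}. We have $\Scal=0$, $g(X_i,Y_j)=\delta_{ij}$ and $[X_j,Y_j]=-2\partial_t$. Hence
\begin{equation}\label{flatlap}
\triangle=\sum_j(X_jY_j+Y_jX_j)=2\sum_jY_jX_j-2n\,\partial_t .
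\end{equation}
The dilation $\mathcal D(x,y,t)=(2x,2y,4t)$ preserves $I$ and multiplies $\eta$ by $4$. Thus the para CR structure descends to
\[
M=(\R^{2n+1}\setminus\{0\})/\langle\mathcal D\rangle\cong S^1\times S^{2n}.
\]
Up to sign, the contact forms on $M$ lift to the forms $\bar\eta=\varphi^{2/n}\eta$ with $\varphi>0$ and $\varphi\circ\mathcal D=2^{-n}\varphi$.

Fix such a $\varphi$ and restrict \eqref{flatlap} to the space $\{x=0\}$ with coordinates $(y,t)$. There $\triangle\varphi$ is the Euclidean divergence of
\[
\mathcal V=2\sum_j(X_j\varphi)\,\partial_{y_j}-2n\varphi\,\partial_t .
\]
Since $(X_j\varphi)\circ\mathcal D=2^{-n-1}X_j\varphi$, the $n$-form $\mathcal V\lrcorner\,(dy_1\wedge\dots\wedge dy_n\wedge dt)$ is $\mathcal D$-invariant. Put $\varrho=(|y|^4+t^2)^{1/4}$ and
\[
N_\pm=\{x=0,\ \pm t\ge0,\ 1\le\varrho\le2\},\qquad\Lambda=N_+\cap N_-.
\]
In the divergence theorem on $N_\pm$ the fluxes through $\varrho=1$ and $\varrho=2$ cancel, and only the flux through $\Lambda$ remains. By \eqref{law},
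\[
\int_{N_\pm}\overline{\Scal}\,\varphi^{\frac{n+2}{n}}\,dy\,dt=-b_n\int_{N_\pm}\triangle\varphi\,dy\,dt=\mp2nb_n\int_\Lambda\varphi\,dy .
\]
So $\overline{\Scal}$ is negative somewhere on $N_+$ and positive somewhere on $N_-$. This proves Theorem~\ref{main1} i).

\subsection{Deformations of a nilmanifold}
On $N=\R^{2n}/\mathbb Z^{2n}$ with coordinates $r=x_1,x_2,\dots,x_n,y_1,\dots,y_n$, and for a periodic function $\kappa$, consider
\[
h=2\sum_jdx_j\,dy_j-\kappa(r)\,dy_1^2 .
\]
Let $I=id$ on the span of the $\partial_{x_j}$, and $I=-id$ on the span of $\partial_{y_1}+\frac\kappa2\partial_r,\partial_{y_2},\dots,\partial_{y_n}$. This is a product of Lorentzian surfaces, hence para-K\"ahler. Its fundamental form $\sum dx_j\wedge dy_j$ is integral and independent of $\kappa$. We obtain para CR structures $I_\kappa$ on a fixed contact nilmanifold $(M,\eta)$, and $I_0$ is flat. We have $\Scal_h=-\kappa''$ and $\triangle_h\phi=(\kappa\phi')'$ for $\phi=\phi(r)$, so Lemma~\ref{l:bundle} gives
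\[
P\phi=-b_n(\kappa\phi')'-\kappa''\phi .
\]
Take $k,\phi$ from Corollary~\ref{c:model} with $b=b_n$. Choose a smooth $\kappa_0$ with $\kappa_0(r)=k(4r)$ on $[0,\frac14]$ and $\kappa_0(r+\frac12)=-\kappa_0(r)$. Let $\kappa=\epsilon\kappa_0$, $\epsilon>0$. Then $\phi(4r)$ is a negative barrier on $\{0\le r\le\frac14\}$, and $\phi(4r-2)$ is a positive barrier on $\{\frac12\le r\le\frac34\}$. By Proposition~\ref{p:bar}, $I_\kappa$ is stably mixed. Letting $\epsilon\to0$ proves Theorem~\ref{main1} ii).

\section{The three dimensional case. Proof of Theorem~\ref{main2}}

For $n=1$ there is no integrability condition, and a para CR structure on $\HH$ is just a pair of transverse line fields. When $\HH^+$ is given, the possible $\HH^-$ are the sections of an affine bundle. Hence two structures are homotopic as soon as their line fields $\HH^+$ are. We shall construct barriers on thin shells around tori in $U$, without changing the homotopy class.

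\subsection{The tori}
We may assume that $U$ is a Darboux ball. It contains a Legendrian knot of rotation number zero, for example the standard unknot. By the Legendrian neighborhood theorem \cite[Section 2.5]{Ge}, a solid torus around the knot has coordinates $(\theta,p,z)\in S^1\times\R^2$ in which the knot is $\{p=z=0\}$ and $\HH$ is spanned by
\[
E=\partial_\theta+p\,\partial_z,\qquad F=\partial_p .
\]
The field $E$ is tangent to the knot. Since the rotation number is zero, $E$ is homotopic on the solid torus to a section of $\HH$ which extends to $U$ without zeros. As $U$ is contractible, the line field $\R E$ is homotopic to $\HH^+$.

Let $\rho=(p-z)^2+z^2$. Then $F\rho=2(p-z)$, and $E\rho=2z^2$ at the points where $p=z$. Thus, off the knot, the vector $(E\rho,F\rho)$ avoids the closed ray $(-\infty,0]\times\{0\}$. Consequently
\[
Z=\frac{(E\rho)E+(F\rho)F}{(E\rho)^2+(F\rho)^2}
\]
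is defined off the knot, satisfies $Z\rho=1$, and is homotopic there to $E$ through nowhere vanishing horizontal fields. Let $W$ be the horizontal field determined by $W\rho=0$ and $d\eta(Z,W)=-2$.

\subsection{The barriers}
Take $k,\phi$ from Corollary~\ref{c:model} with $b=b_1=8$, and extend $k$ positively to a slightly larger interval. Fix a small $\rho_0>0$ and put $r=(\rho-\rho_0)/\delta$. Near the shell $\Omega=\{0\le r\le1\}$ define a structure $I'$ by the null fields
\[
X=\tfrac1{\sqrt2}\big(k(r)^{1/2}Z+k(r)^{-1/2}W\big),\qquad Y=\tfrac1{\sqrt2}\big(k(r)^{1/2}Z-k(r)^{-1/2}W\big).
\]
They satisfy $d\eta(X,Y)=2$. As $\delta\to0$ we have $d\eta([\xi,X],Y)=O(\delta^{-1})$, and
\begin{gather*}
(Y\phi)X+(X\phi)Y=\delta^{-1}k\phi'Z,\\
(\dv Y)X+(\dv X)Y=\Big(\frac{k'}{2\delta}+k\dv Z\Big)Z-k^{-1}(\dv W)W.
\end{gather*}
Lemma~\ref{l:3d} therefore gives, uniformly on $\Omega$,
\[
P\phi=-\delta^{-2}\big(8(k\phi')'+k''\phi\big)+O(\delta^{-1}).
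\]
By \eqref{model}, $\phi(r)$ is a negative barrier for $I'$ when $\delta$ is small. Repeat the construction on a second, disjoint shell, and replace the resulting structure by its negative. This gives a positive barrier there.

Both $X\rho$ and $Y\rho$ are positive, so $X$ and $Y$ are homotopic to $Z$. It follows that on a neighborhood $\mathcal O\subset U$ of the two shells there is a smooth homotopy $J_s$, $0\le s\le1$, from $I$ to the new structures. Choose $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$ and $\chi=1$ near the shells. Set $I_s(x)=J_{s\chi(x)}(x)$ on $\mathcal O$ and $I_s=I$ elsewhere. Then $I_1$ has barriers of both signs, and Theorem~\ref{main2} follows from Proposition~\ref{p:bar}.

\section{Generic non-existence. Proof of Theorem~\ref{main3}}

Let $M$ be the unit tangent bundle of a closed oriented hyperbolic surface $\Sigma$. Its standard frame consists of the geodesic field $A$, the orthogonal horizontal field $B$ and the vertical field $V$. These fields are divergence free and
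\[
[V,A]=B,\qquad[V,B]=-A,\qquad[A,B]=-V.
\]
Define $\eta$ by $\eta(A)=\eta(B)=0$ and $\eta(V)=2$. Then $d\eta(A,B)=2$ and $\xi=V/2$. Let $\mathcal U$ be the open set of structures whose eigenbundles $\HH^\pm$ are spanned by
\[
X=A+s_1B,\qquad Y=B+s_2X,\qquad s_i\in C^\infty(M),\quad\|s_i\|_{C^1}<\epsilon_0 .
\]
The constant $\epsilon_0<1$ is fixed in the proof of Proposition~\ref{p:est}. Note that $d\eta(X,Y)=2$. If $s_1=0$ and $s_2$ is constant, the structure is locally homogeneous and \eqref{scal3} gives $\Scal=-2s_2$. This proves Theorem~\ref{main3} i).

\subsection{An a priori estimate}
We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_1$ for the usual Sobolev $H^1$ norm. Put
\[
(D_1,\dots,D_5)=(A^2,AB,B^2,AV,BV),\qquad\|w\|_*^2=\sum_i\|D_iw\|^2+\|w\|_1^2 .
\]
The point of the next estimate is that $f$ is differentiated in the vertical direction only.

\begin{prop}\label{p:est}
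Let $I\in\mathcal U$ and $K>0$. There are a neighborhood $\mathcal N\subset\mathcal U$ of $I$, a constant $C$ and a linear map $\Pi:L^2(M)\to\R^N$ such that
\begin{equation}\label{est}
\|w\|_*\le C\big(\|Vf\|+\|f\|+|\Pi w|\big),\qquad f=8\triangle w+qw,
\end{equation}
for all structures in $\mathcal N$, all $w\in C^3(M)$ and all $q$ with $\|q\|_{C^1}\le K$.
\end{prop}
\begin{proof}
By approximation we may take $w$ smooth. Let $a,b,v$ be the linear functions on $T^*M$ defined by $A,B,V$. We use principal symbols without factors of $\sqrt{-1}$. Commutators then correspond to Poisson brackets, with $\{v,a\}=b$, $\{v,b\}=-a$ and $\{a,b\}=-v$. The operator
\[
\mathcal M=\tfrac12\big(V(A^2-B^2)+(A^2-B^2)V\big)=V(A^2-B^2)-(AB+BA)
\]
is skew-symmetric and has symbol $m=v(a^2-b^2)$. The symbol $p$ of $\triangle$ is a quadratic form in $a,b$.

For $s_1=s_2=0$ we have $p=2ab$, $\{p,v\}=2(a^2-b^2)$ and $\{p,a^2-b^2\}=4v(a^2+b^2)$. Hence in this case
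\begin{equation}\label{pos}
\{p,m\}+2p^2=2(a^2+b^2)^2+4v^2(a^2+b^2).
\end{equation}
In general $\{p,m\}+2p^2$ is a combination of quartic monomials in $a,b,v$ which have degree at least two in $(a,b)$. Its coefficients are polynomials in the 1-jets of $s_1,s_2$. Each such monomial is a product of two of the symbols $d_i$ of the operators $D_i$. Comparing with \eqref{pos}, we can write
\[
\{p,m\}+2p^2=\sum_{i,j}Q_{ij}d_id_j,\qquad Q=\operatorname{diag}(2,4,2,4,4)+O(\epsilon_0),
\]
where the symmetric matrix $Q$ depends polynomially on these 1-jets. Fix $\epsilon_0$ so that $Q\ge Id$.

The differential operator
\[
\mathcal R=[\triangle,\mathcal M]+2\triangle^2-\sum_{i,j}D_i^*Q_{ij}D_j
\]
has order at most three. It is real and symmetric, so its third order symbol vanishes too. Thus $|\langle\mathcal Rw,w\rangle|\le C\|w\|_1^2$, uniformly for structures near $I$. Integrating $V$ by parts we find
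\[
\big|\langle[\triangle,\mathcal M]w,w\rangle\big|=2\,|\langle\mathcal Mw,\triangle w\rangle|\le C\|w\|_*\big(\|V\triangle w\|+\|\triangle w\|\big).
\]
Since $Q\ge Id$, these bounds give
\begin{equation}\label{est0}
\|w\|_*\le C\big(\|V\triangle w\|+\|\triangle w\|+\|w\|_1\big)\le C'\big(\|Vf\|+\|f\|+\|w\|_1\big).
\end{equation}

It remains to absorb the last term. We have $\|Aw\|^2+\|Bw\|^2\le2\|w\|_*\|w\|$. From $V=-[A,B]$ we get
\[
\|Vw\|^2=\langle Bw,AVw\rangle-\langle Aw,BVw\rangle\le\|w\|_*\big(\|Aw\|+\|Bw\|\big).
\]
Hence $\|w\|_1\le\epsilon\|w\|_*+C_\epsilon\|w\|$ for every $\epsilon>0$. Finally, let $\Pi w$ consist of the first $N$ Fourier coefficients of $w$ with respect to a Riemannian Laplacian with volume form $\eta\wedge d\eta$. Then $\|w\|\le\epsilon_N\|w\|_1+|\Pi w|$, where $\epsilon_N\to0$. Choosing $\epsilon$ small and then $N$ large turns \eqref{est0} into \eqref{est}.
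\end{proof}

Fix a non-constant function $\sigma$ on $\Sigma$ and a compact set $\Sigma_0\subset\{d\sigma\neq0\}$ with non-empty interior. Functions on $\Sigma$ are regarded as functions on $M$, so that $V\sigma=0$.

\begin{lemma}\label{l:osc}
Let $\psi\in C^\infty(M)$ be supported over $\Sigma_0$. For $\lambda\geq1$, $w\in C^2(M)$ and $q\in C^1(M)$,
\begin{align*}
\Big|\int w\psi\,e^{i\lambda\sigma}\Big|&\le C\big(\lambda^{-2}\|\psi\|+\lambda^{-3}\|\psi\|_{C^3}\big)\|w\|_*,\\
\Big|\int qw\psi\,e^{i\lambda\sigma}\Big|&\le C\lambda^{-1}\|q\psi\|_{C^1}\|w\|_*,
\end{align*}
where $C$ depends only on $\sigma$ and $\Sigma_0$.
\end{lemma}
\begin{proof}
Choose a horizontal field $Z$ with $Z\sigma=1$ near the preimage of $\Sigma_0$. Then $\|Z^2w\|\le C\|w\|_*$. For $u$ supported over $\Sigma_0$ we have $\int ue^{i\lambda\sigma}=(i\lambda)^{-1}\int(Z^*u)e^{i\lambda\sigma}$, where $Z^*=-Z-\dv Z$. One application gives the second inequality. For the first, apply the identity twice and write $(Z^*)^2(w\psi)=\psi Z^2w+\psi_1Zw+\psi_0w$. Estimate the first term by the Cauchy--Schwarz inequality, and apply the identity once more to the other two.
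\end{proof}

\subsection{Oscillating perturbations}
For $\ell\in\mathbb N$ let $\mathcal U_\ell$ be the set of structures in $\mathcal U$ for which
\begin{equation}\label{yam}
P\varphi=c\varphi^3,\qquad\varphi\ge1/\ell,\qquad|c|\le\ell,
\end{equation}
has a solution $(\varphi,c)$ with $\|\varphi\|_{C^4}\le\ell$. By \eqref{law}, it suffices to prove that each $\mathcal U_\ell$ is nowhere dense.

Suppose that the closure of $\mathcal U_\ell$ contains a neighborhood of some $I\in\mathcal U$, and let $X,Y$ be the fields of $I$. By the Arzel\`a--Ascoli theorem, every structure in this neighborhood has a solution of \eqref{yam} with $\|\varphi\|_{C^3}\le\ell$. Shrink the neighborhood so that $\Scal$ is bounded in $C^1$ on it. Then there is a $K$ which bounds in $C^1$ all the functions
\begin{equation}\label{q}
q=c(\varphi^2+\varphi\tilde\varphi+\tilde\varphi^2)-\Scal,\qquad|c|,\ \|\varphi\|_{C^3},\ \|\tilde\varphi\|_{C^3}\le\ell .
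\end{equation}
Take $\mathcal N$, $\Pi$ and $N$ from Proposition~\ref{p:est}, with $\mathcal N$ contained in our neighborhood.

Choose non-zero smooth functions $\chi_1,\dots,\chi_{N+2}$ on $\Sigma$ with disjoint supports in $\Sigma_0$. For $\theta\in\R^{N+2}$ and $\lambda\ge1$ put
\[
h_\theta=\sum_j\theta_j\chi_j\cos\lambda\sigma .
\]
Let $I_\theta$ be the structure with null fields $X$ and $Y+h_\theta X$, and denote its operators by $\triangle_\theta$ and $P_\theta$. We use the maximum norm for $\theta$. For each $\lambda$ choose $\epsilon(\lambda)>0$ so that $|\theta|\le\epsilon(\lambda)$ implies $I_\theta\in\mathcal N$ and $\|h_\theta\|_{C^4}\le1/\lambda$. For each such $\theta$ select one solution $(\varphi_\theta,c_\theta)$ of \eqref{yam} with $\|\varphi_\theta\|_{C^3}\le\ell$. No continuity of this selection is assumed.

\begin{lemma}\label{l:lip}
If $\lambda$ is large enough, then for all $|\theta|,|\tilde\theta|\le\epsilon(\lambda)$,
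\begin{equation}\label{lip}
|\theta-\tilde\theta|\le|\Pi\varphi_\theta-\Pi\varphi_{\tilde\theta}|+|c_\theta-c_{\tilde\theta}|.
\end{equation}
\end{lemma}
\begin{proof}
Write $(\varphi,c)$ and $(\tilde\varphi,\tilde c)$ for the two solutions, $w=\varphi-\tilde\varphi$ and $d=|\theta-\tilde\theta|$. Assume that \eqref{lip} fails, so that $|\Pi w|+|c-\tilde c|<d$. A parameter $\delta>0$ will be introduced below. Constants $C$ are independent of $\delta,\lambda,\theta,\tilde\theta$, while constants $C_\delta$ may depend on $\delta$.

{\bf Step 1: the size of $w$.} Subtracting the two equations gives
\begin{equation}\label{diff}
8\triangle_\theta w+qw=f,\qquad f=(P_\theta-P_{\tilde\theta})\tilde\varphi-(c-\tilde c)\tilde\varphi^3,
\end{equation}
with $q$ as in \eqref{q}. The expressions \eqref{lap3} and \eqref{scal3} are linear in $Y$. With $h=h_\theta-h_{\tilde\theta}$ they yield
\begin{align*}
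(P_\theta-P_{\tilde\theta})\tilde\varphi={}&-16\dv\big(h(X\tilde\varphi)X\big)-2\tilde\varphi\dv\big((Xh+2h\dv X)X\big)\\
&+2\tilde\varphi h\,d\eta([\xi,X],X)\\
={}&-2\tilde\varphi\,X^2h+a_1Xh+a_0h,
\end{align*}
where $\|a_0\|_{C^1},\|a_1\|_{C^1}\le C$. Since $V\sigma=0$, differentiation along $V$ produces no factor of $\lambda$. Therefore
\begin{equation}\label{f}
f=2\lambda^2\tilde\varphi\,(X\sigma)^2\sum_j(\theta_j-\tilde\theta_j)\chi_j\cos\lambda\sigma+f_1,\qquad\|f_1\|+\|Vf_1\|\le C\lambda d,
\end{equation}
and $\|f\|+\|Vf\|\le C\lambda^2d$. Proposition~\ref{p:est} now gives
\begin{equation}\label{w}
\|w\|_*\le C\lambda^2d .
\end{equation}

{\bf Step 2: a test function.} Choose $j$ with $|\theta_j-\tilde\theta_j|=d$, and set
\[
\psi=\frac{\chi_j}{(Y\sigma)^2+\delta^2},\qquad J_j(\delta)=\int(X\sigma)^2\chi_j\psi .
\]
On a fiber over $\Sigma_0$ the pair $(A\sigma,B\sigma)$ runs around a circle centered at the origin. Hence $Y\sigma=s_2A\sigma+(1+s_1s_2)B\sigma$ has a zero on this fiber, and $X\sigma\ne0$ at that zero. So $(X\sigma/Y\sigma)^2$ is not integrable on the fiber. By monotone convergence,
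\begin{equation}\label{J}
J_j(\delta)\to\infty\quad\text{as }\delta\to0,\qquad\text{while}\qquad\|(X\sigma)(Y\sigma)\psi\|^2\le J_j(\delta).
\end{equation}

{\bf Step 3: comparison.} We pair \eqref{diff} with $\psi\cos\lambda\sigma$. Use \eqref{f} and $2\cos^2\lambda\sigma=1+\cos2\lambda\sigma$, and integrate the oscillating term by parts once. Since $\tilde\varphi\geq1/\ell$, this gives
\begin{equation}\label{low}
|\langle f,\psi\cos\lambda\sigma\rangle|\ge\lambda^2d\,\big(J_j(\delta)/\ell-C_\delta/\lambda\big).
\end{equation}
On the other hand,
\[
\triangle_\theta(\psi\cos\lambda\sigma)=-2\lambda^2(X\sigma)(Y\sigma+h_\theta X\sigma)\psi\cos\lambda\sigma+\lambda\psi_1\sin\lambda\sigma+\psi_0\cos\lambda\sigma,
\]
where $\psi_0,\psi_1$ are supported over $\Sigma_0$ and bounded in $C^3$ by $C_\delta$. Recall that $\triangle_\theta$ is symmetric and $\|h_\theta\|_{C^4}\le1/\lambda$. Lemma~\ref{l:osc}, \eqref{J} and \eqref{w} then give
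\begin{equation}\label{up}
\begin{aligned}
|\langle8\triangle_\theta w+qw,\psi\cos\lambda\sigma\rangle|&\le\big(CJ_j(\delta)^{1/2}+C_\delta/\lambda\big)\|w\|_*\\
&\le\lambda^2d\,\big(CJ_j(\delta)^{1/2}+C_\delta/\lambda\big).
\end{aligned}
\end{equation}
From \eqref{diff}, \eqref{low} and \eqref{up} we obtain $J_j(\delta)\le CJ_j(\delta)^{1/2}+C_\delta/\lambda$. By \eqref{J} we can fix $\delta$ so that $J_j(\delta)-CJ_j(\delta)^{1/2}>1$ for every $j$. For $\lambda>C_\delta$ this is a contradiction.
\end{proof}

Fix $\lambda$ as in Lemma~\ref{l:lip}. By \eqref{lip}, the map $\theta\mapsto(\Pi\varphi_\theta,c_\theta)$ is injective and its inverse is Lipschitz. Thus a cube in $\R^{N+2}$ is a Lipschitz image of a subset of $\R^{N+1}$. This is impossible, because Lipschitz maps do not increase Hausdorff dimension. Hence every $\mathcal U_\ell$ is nowhere dense, and Theorem~\ref{main3} is proved.

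\section{The CR and pseudo-Riemannian cases. Proof of Theorem~\ref{main4}}

\subsection{CR manifolds with indefinite Levi form}
Consider a non-degenerate CR manifold of dimension $2n+1$. Let $\Scal$ be the trace of the horizontal Ricci tensor of the Webster connection with respect to the real Levi metric. Then \eqref{law} holds with the same constant $b_n$, see \cite{L}. Consequently Proposition~\ref{p:bar} remains valid. So does Lemma~\ref{l:bundle}, with the same proof, for circle bundles over indefinite K\"ahler manifolds.

The base will be a Kodaira surface. Flat and Ricci-flat indefinite K\"ahler metrics on such surfaces appear in the work of Petean \cite{Pe}. On $\mathbb C^2$ with coordinates $z_j=x_j+iy_j$ put $r=x_1-x_2^2/2$. Let $S$ be the quotient by the group generated by
\[
z_1\mapsto z_1+1,\qquad z_1\mapsto z_1+i,\qquad z_2\mapsto z_2+i,\qquad(z_1,z_2)\mapsto(z_1+z_2+\tfrac12,\,z_2+1).
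\]
The last map fixes $r$ and sends $(x_2,y_1,y_2)$ to $(x_2+1,y_1+y_2,y_2)$. Thus $S$ is the product of the circle $r\in\R/\mathbb Z$ and a Heisenberg nilmanifold. The form $\vartheta=dy_1-x_2dy_2$ descends to $S$.

For $0\le\epsilon\le\frac12$ let $k(r)=\epsilon\sin2\pi r$, let $F$ be a primitive of $k$, and put
\[
\Phi=x_1x_2-\tfrac13x_2^3+F(r),\qquad h=\sum_{i,j}\Phi_{ij}\,(dx_idx_j+dy_idy_j),\qquad\Phi_{ij}=\partial_{x_i}\partial_{x_j}\Phi.
\]
Each generator changes $\Phi$ by an affine function, so $h$ descends to $S$. We compute
\begin{equation}\label{hess}
\sum\Phi_{ij}dx_idx_j=k'dr^2+2\,dr\,dx_2-k\,dx_2^2,\qquad\det(\Phi_{ij})=-(1+kk')<0.
\end{equation}
Hence $h$ is K\"ahler of complex signature $(1,1)$. For $\epsilon=0$ it has constant coefficients in the coordinates $(z_1-z_2^2/2,z_2)$, so it is flat. Its K\"ahler form is
\[
\sum\Phi_{ij}dx_i\wedge dy_j=dr\wedge dy_2+dx_2\wedge\vartheta+d(k\vartheta).
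\]
The class of this form is independent of $\epsilon$ and integral. Indeed, $dr$ and $dy_2$ have integral periods. The form $dx_2\wedge\vartheta$ has periods $0$ and $\pm1$ on the tori $\{x_2=0\}$ and $\{y_2=0\}$, which generate the second homology of the nilmanifold.

Multiply $S$ by $p-1$ positive and $q-1$ negative flat elliptic curves of area one, and pass to the circle bundle. On a fixed closed manifold we obtain a smooth family of CR structures of signature $(p,q)$, which is flat for $\epsilon=0$.

Put $W=\log(1+kk')$. By \eqref{hess}, $\triangle_h\phi=e^{-W}(k\phi')'$ for $\phi=\phi(r)$. The K\"ahler formula for the scalar curvature gives $\Scal_h=-\triangle_hW$. Therefore, with $b=b_{p+q}$,
\begin{equation}\label{crP}
e^WP\phi=-b(k\phi')'-(kW')'\phi .
\end{equation}
Let $\epsilon>0$, so that $k>0$ on $(0,\frac12)$. For $\chi\in C_c^\infty(0,\frac12)$ and $\psi=\chi e^{-W/b}$, an integration by parts shows
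\[
\int\big(bk\psi'^2-(kW')'\psi^2\big)=\int k\,e^{-2W/b}\Big(b\chi'^2-\frac1b\chi^2W'^2\Big).
\]
Since $k$ vanishes to first order at the endpoints, logarithmic cut-offs give $0\le\chi\le1$ with $\chi\to1$ and $\int k\chi'^2\to0$. As $W$ is not constant on $(0,\frac12)$, the integral is negative for some $\chi$. Lemma~\ref{l:ode}, applied on a compact subinterval, produces a negative barrier. The shift $r\mapsto r+\frac12$ preserves $W$ and changes the sign of $k$, so it carries this barrier to a positive one. Proposition~\ref{p:bar} now gives Theorem~\ref{main4} i).

\subsection{Pseudo-Riemannian manifolds}
Let $m=p+q$, $b=4(m-1)/(m-2)$ and $P=-b\triangle+\Scal$. The metric $\varphi^{4/(m-2)}g$ has scalar curvature $\varphi^{-(m+2)/(m-2)}P\varphi$, so Proposition~\ref{p:bar} holds again. It suffices to create a barrier of prescribed sign by a deformation supported in a given coordinate ball, since we can then use two disjoint balls in $U$.

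Let $\epsilon=\pm1$. As $g$ is indefinite, the ball has a positively oriented orthonormal frame with signs $\epsilon_1=\epsilon,\epsilon_2,\dots,\epsilon_m$. This frame is homotopic to the coordinate frame. Let $N\cong S^1\times S^{m-2}$ be the boundary of a tubular neighborhood of a circle in the ball. Its Euclidean Gauss map $\nu$ has degree equal to the Euler characteristic of $S^1\times D^{m-1}$, which is zero. So $\nu$ is null-homotopic, by the theorems of Hopf \cite[\S\S6, 7]{Mi}. Lifting the homotopy through the fibration $SO(m)\to S^{m-1}$, we get a frame $\nu,E_2,\dots,E_m$ along $N$, homotopic to the coordinate frame, with $E_2,\dots,E_m$ tangent to $N$. Extend the $E_i$ to a collar of $N$, independently of the normal coordinate $\rho$.

Put $r=\rho/\delta$ and $\Lambda=\sqrt{2b}$. Near $\Omega=\{0\le r\le\pi\}$ let $g'$ be the metric for which
\[
\partial_\rho,\quad e^{-\Lambda r}E_2,\quad e^{\Lambda r}E_3,\quad E_4,\ \dots,\ E_m
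\]
is orthonormal with signs $\epsilon_1,\dots,\epsilon_m$. Then $g'=\epsilon\,d\rho^2+h_r$, where the compact family of metrics $h_r$ on $N$ does not depend on $\delta$. The operator $K=\frac12h_r^{-1}\partial_\rho h_r$ has $\tr K=0$ and $\tr K^2=2\Lambda^2/\delta^2$. Hence
\[
\Scal_{g'}=\Scal_{h_r}-\epsilon\big(2\partial_\rho\tr K+(\tr K)^2+\tr K^2\big)=-4b\epsilon\delta^{-2}+O(1),
\]
and $\triangle\phi=\epsilon\delta^{-2}\phi''$ for $\phi=\phi(r)$. For $\phi=\sin^2r$ we have $\phi''=2-4\phi$, so
\[
P\phi=-2b\epsilon\delta^{-2}+O(1).
\]
For small $\delta$ this is a barrier of sign $-\epsilon$. The orthonormal frames of $g$ and $g'$ are homotopic near $\Omega$, which gives a homotopy of metrics there. Cutting it off as in the proof of Theorem~\ref{main2} proves Theorem~\ref{main4} ii).

\end{document}
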